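# THE HODGE-TO-DE RHAM SPECTRAL SEQUENCE OF A GERBE

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine whether the noncommutative Hodge-to-de Rham spectral sequence degenerates for gerbes that are not assumed to be torsion. Over the complex numbers it need not, and any prescribed differential is non-zero for some holomorphic gerbe on a smooth rational projective variety. We find the smallest dimensions in which degeneration fails, and exhibit a gerbe on an abelian fourfold with obstructed deformations. By contrast, the spectral sequence degenerates for gerbes on smooth proper rigid analytic spaces over a $p$-adic field.

## 1. Introduction

The noncommutative Hodge-to-de Rham spectral sequence runs from Hochschild homology to periodic cyclic homology. Kontsevich and Soibelman [KS] conjectured that it degenerates for smooth and proper DG categories in characteristic zero. This was proved by Kaledin [Ka]; cf. [Ma] for another proof and [Ef] for the failure of two generalizations. For Calabi–Yau categories, degeneration is the main input in the generalized Bogomolov–Tian–Todorov theorems of [KKP].

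These results cover a torsion gerbe on a smooth projective variety. Such a gerbe comes from an Azumaya algebra and has the same cyclic homology as the variety [CW]. An analytic gerbe, however, can have infinite order. It then carries no non-zero twisted vector bundle, and Kaledin's theorem says nothing about it. Gerbes of this kind appear as $H$-flux in the B-model [KL] and in twisted generalized complex geometry [Ca]. In that setting Li [Li] proved unobstructedness under a generalized Kähler hypothesis. This leaves the question of whether degeneration and unobstructedness hold for every gerbe once the underlying space is projective. To our knowledge it has not been settled, and we settle it here.

Our results are the following.

1) For a gerbe with Dixmier–Douady class $\beta$ on a compact Kähler manifold $X$, the spectral sequence degenerates if and only if $\beta$ and its $(1,2)$-component act on $H^\bullet(X,\mathbb C)$ with the same rank (Theorem 3.1.1, Corollary 3.1.2).

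2) For every $r\ge1$, the differential $d_r$ is non-zero for some gerbe on a smooth rational projective variety (Theorem 3.2.1). The smallest dimension in which degeneration fails is three, and for simply connected manifolds it is four (Theorem 3.3.1).

3) There is a gerbe on an abelian fourfold with a first order deformation that does not extend to second order (Theorem 4.1.2).

4) Degeneration holds for gerbes on smooth proper rigid spaces over a discretely valued $p$-adic field (Theorem 5.1.1).

We begin by computing the cyclic complex of a gerbe in terms of forms (section 2). This uses the twisted matrices of [BGNT] and the twisted version of the formula of [JLO], which appears for smooth gerbes in [MS] and [TX]. In the Kähler case formality then reduces everything to linear algebra (section 3), as was observed for twisted de Rham cohomology in [AS] and [Ca]. Section 4 relies on the DGLA of a gerbe from [BGNT], and section 5 on the comparison theorem of [Sch].

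Our examples on tori have counterparts, under the T-duality of [CG], among non-Kähler torus bundles. For instance, the abelian threefold in 3.2 corresponds to the Iwasawa manifold. Late Frölicher differentials and obstructed deformations are known for such bundles [BR], [Ro]. The examples on rational varieties are not obtained by T-duality. We do not treat non-discretely valued fields or the deformation theory of rigid analytic gerbes.

## 2. Cyclic complexes of gerbes

### 2.1. Twisted matrices

In this section $X$ is either a compact complex manifold over $k=\mathbb C$, or a smooth proper rigid space over a non-archimedean field $k$ of characteristic zero. In the second case we view $X$ as an adic space.

A *gerbe* $\alpha$ is given by a finite open cover $\{U_i\}$, affinoid in the rigid case, and an alternating cocycle $c_{ijl}\in\mathcal O^*(U_{ijl})$. Following [BGNT, 6.1], introduce symbols $e_{ij}$ on $U_{ij}$ and put
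$$ae_{ij}\cdot a'e_{jl}=aa'c_{ijl}\,e_{il},\qquad \operatorname{tr}(ae_{ij})=\delta_{ij}a .$$
The product is associative and $\operatorname{tr}$ is a trace.

In the complex case, the *Dixmier–Douady class* $\beta\in H^3(X,\mathbb Z)$ is the boundary of $[c]$ in the exponential sequence. An integral class is the Dixmier–Douady class of a gerbe exactly when its image in $H^3(X,\mathcal O)$ is zero.

### 2.2. The spectral sequence

Let $\mathcal J_n$ be the completion of $\mathcal O_{X^{n+1}}$ along the diagonal. Take the direct sum, over all $(i_0,\dots,i_n)$, of the extensions by zero of the sheaves $\mathcal J_n|U_{i_0\dots i_n}$. We write its sections as
$$a_0e_{i_0i_1}\otimes a_1e_{i_1i_2}\otimes\dots\otimes a_ne_{i_ni_0}.$$
The usual formulas make these sheaves into a cyclic sheaf. Let $(\mathcal C_\bullet,b,B)$ be its normalized mixed complex.

Let $C=R\Gamma(X,\mathcal C_\bullet)$, computed with a truncated Godement resolution whose differential is included in $b$. Put
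$$HH(\alpha)=H(C,b),\qquad HC^-(\alpha)=H(C[[u]],b+uB),\qquad HP(\alpha)=HC^-(\alpha)[u^{-1}].$$
The *Hodge-to-de Rham spectral sequence* is the spectral sequence of the $u$-adic filtration, with $E_1=HH(\alpha)((u))$.

Proposition 2.3.1 below shows that $HH(\alpha)$ is finite-dimensional. By homological perturbation, $C[[u]]$ is then homotopy equivalent to a finite sum of copies of $k[[u]]$ and of complexes $k[[u]]\xrightarrow{u^r}k[[u]]$ with $r\ge1$. Consequently:

- $d_r\neq0$ if and only if $HC^-(\alpha)$ has a direct summand $k[[u]]/u^r$;
- the spectral sequence degenerates at $E_1$ if and only if $\dim_k HH(\alpha)=\dim_{k((u))}HP(\alpha)$.

### 2.3. Passing to forms

In the complex case let $\mathcal A^{p,q}$ be the sheaf of smooth $(p,q)$-forms, and let $\{\rho_i\}$ be a partition of unity subordinate to the cover.

In the rigid case let $\mathcal A^{p,q}$ be the sheaf of De Rham–Sullivan $q$-forms on the nerve of the cover with values in $\Omega^p$ [BGNT, 6.2]. A section over $V$ is a compatible family of polynomial $q$-forms on the simplices $\sigma$, with values in $\Omega^p(V\cap U_\sigma)$. Here $\bar\partial$ is the differential along the simplices, $\partial$ is the differential along $X$, and the $\rho_i$ are the barycentric coordinates.

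In both cases $(\mathcal A^{p,\bullet},\bar\partial)$ is an acyclic resolution of $\Omega^p$. Write $d=\partial+\bar\partial$ and $F^1=\bigoplus_{p\ge1}\mathcal A^{p,\bullet}$. Put
$$\omega_{ij}=\sum_l\rho_l\,d\log c_{ijl},\qquad \Theta_i=\sum_l\rho_l\,d\omega_{il}.$$
Then $\omega_{ij}$ has type $(1,0)$, the form $\Theta_i$ lies in $F^1$, and
$$\omega_{ij}+\omega_{jl}-\omega_{il}=d\log c_{ijl},\qquad \Theta_i-\Theta_j=d\omega_{ij}.$$
Hence $h=d\Theta_i$ is a global closed three-form in $F^1$. Up to sign, its class in $H^3(X,\Omega^{\ge1})$ is the image of $[c]$ under $d\log:\mathcal O^*\to\Omega^{\ge1}[1]$.

We may add one global two-form $\eta\in F^1$ to all the $\Theta_i$. This replaces $h$ by $h+d\eta$, and what follows holds for any such choice. Let $A=\Gamma(X,\mathcal A)$.

**Proposition 2.3.1.** *The complex $(C[[u]],b+uB)$ is connected to $(A[[u]],D_u)$, where*
$$D_u=(\bar\partial+h^{1,2})+u(\partial+h^{2,1})+u^2h^{3,0},$$
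*by $k[[u]]$-linear chain maps that are quasi-isomorphisms modulo $u$.*

**Proof.** On twisted matrices with entries in $\mathcal A$, put
$$\nabla(ae_{ij})=(da+\omega_{ij}a)e_{ij},\qquad \Theta=\sum\Theta_ie_{ii}.$$
The relations above show that $\nabla$ is a derivation and that
$$\nabla^2=[\Theta,\cdot\,],\qquad \nabla\Theta=h,\qquad \operatorname{tr}\nabla=d\operatorname{tr}.$$

For a chain $\mathbf a=\mathbf a_0\otimes\dots\otimes\mathbf a_n$ of twisted matrices define
$$\Phi(\mathbf a)=\int_{\Delta^n}\operatorname{tr}\big(\mathbf a_0e^{-s_0\Theta}\,\nabla\mathbf a_1\,e^{-s_1\Theta}\cdots\nabla\mathbf a_n\,e^{-s_n\Theta}\big)\,ds .$$
This is a multidifferential expression, so it is defined on the completed chains. It vanishes on degenerate chains because $\nabla e_{ii}=0$.

Apply $d$ to $\Phi(\mathbf a)$. There are three kinds of terms.

a) The terms in which $\nabla$ falls on an exponential add up to $-h\Phi(\mathbf a)$, because $\sum s_j=1$.

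b) The term containing $\nabla\mathbf a_0$ equals $\Phi(B\mathbf a)$. Indeed, by cyclicity of the trace, the $n+1$ summands of $\Phi(B\mathbf a)$ are integrals of the same integrand with the weights $s_0,\dots,s_n$.

c) The term containing $\nabla^2\mathbf a_j=[\Theta,\mathbf a_j]$ has the sign $(-1)^{j-1}$. Apply to it the identity
$$\int_0^Te^{-s\Theta}[\Theta,\mathbf a_j]e^{-(T-s)\Theta}ds=\mathbf a_je^{-T\Theta}-e^{-T\Theta}\mathbf a_j .$$
The resulting $2n$ terms are exactly those obtained by expanding $\Phi(b\mathbf a)$ with the Leibniz rule.

Thus
$$(d+h)\Phi=\Phi(b+B).\tag{2.1}$$

The forms $\nabla\mathbf a_j$ have type $(1,0)$, and $\Theta=\Theta^{1,1}+\Theta^{2,0}$. So on $n$-chains $\Phi=\sum_{m\ge0}\Phi_m$, where $\Phi_m$ takes values in forms with $p-q=n+2m$. Separating the values of $p-q$ in (2.1) shows that $\sum u^m\Phi_m$ intertwines $b+uB$ with $D_u$.

It remains to check on stalks that $\Phi_0$ is a quasi-isomorphism. Near a point of $U_i$, the chains with all indices equal to $i$ form a quasi-isomorphic subcomplex. This is Morita invariance, and the usual homotopy passes to completions because it only inserts and multiplies by the $e_{jl}$. On this subcomplex
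$$\Phi_0(a_0\otimes\dots\otimes a_n)=\frac1{n!}\,e^{-\Theta_i^{1,1}}a_0\,da_1\cdots da_n .$$
Multiplication by $e^{-\Theta_i^{1,1}}$ intertwines $\bar\partial$ with $\bar\partial+h^{1,2}$. So the claim follows from the Hochschild–Kostant–Rosenberg theorem for completed chains (cf. [Y]) and the fact that $\mathcal A^{p,\bullet}$ resolves $\Omega^p$. Taking derived global sections finishes the proof. ∎

## 3. Gerbes on Kähler manifolds

### 3.1. Reduction to cohomology

Let $X$ be a compact Kähler manifold and put $H=H^\bullet(X,\mathbb C)$. The Dixmier–Douady class of a gerbe is real and has no $(0,3)$-component. Therefore $\beta=\beta^{1,2}+\beta^{2,1}$ in $H$.

**Theorem 3.1.1.** *There are isomorphisms*
$$HH(\alpha)\cong H\big(H,\ \beta^{1,2}\big),\qquad HC^-(\alpha)\cong H\big(H[[u]],\ \beta^{1,2}+u\beta^{2,1}\big),$$
*where the differentials are given by cup product.*

**Proof.** The de Rham class of $h$ is $\pm2\pi\sqrt{-1}\,\beta$. The differential $d$ is strict for the Hodge filtration, so we can add a form $d\eta$ with $\eta\in F^1$ to make $h$ harmonic. Then $h^{3,0}=0$, and both remaining components of $h$ are killed by $\partial$ and $\bar\partial$.

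By the $\partial\bar\partial$-lemma [DGMS], the maps of bigraded algebras with two differentials
$$(A,\bar\partial,\partial)\longleftarrow(\ker\partial,\bar\partial,0)\longrightarrow(H,0,0)$$
are quasi-isomorphisms for $\bar\partial$. They remain chain maps when $h^{1,2}+uh^{2,1}$ is added to the differentials. They also remain quasi-isomorphisms modulo $u$, as one sees by filtering by $p$.

Now apply Proposition 2.3.1. The scalar $\pm2\pi\sqrt{-1}$ does not affect homology. ∎

Write $\operatorname{rk}$ for the rank of cup product on $H$.

**Corollary 3.1.2.** *One has*
$$\dim HH(\alpha)=\dim H-2\operatorname{rk}\beta^{1,2},\qquad \dim HP(\alpha)=\dim H-2\operatorname{rk}\beta .$$
*In particular, the spectral sequence degenerates if and only if $\operatorname{rk}\beta^{1,2}=\operatorname{rk}\beta$.*

**Proof.** Conjugation by the operator equal to $u^p$ on $H^{p,q}$ turns $\beta$ into $u(\beta^{1,2}+u\beta^{2,1})$. So $\beta^{1,2}+u\beta^{2,1}$ has rank $\operatorname{rk}\beta$ over $\mathbb C((u))$. ∎

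### 3.2. Higher differentials

**Theorem 3.2.1.** *For every $r\ge1$ there is a gerbe on a smooth rational projective variety for which $d_r\ne0$.*

We first give an example that is not rational. Let $E=\mathbb C/\mathbb Z[\sqrt{-1}]$ and
$$\Sigma_r=E\times E^{2r}\times\mathbb P^{r-1}.$$
Let $z$ be the coordinate on the first factor and $z_1,\dots,z_{2r}$ the coordinates on the second. Put $\sigma=\sum_{j=1}^r dz_{2j-1}dz_{2j}$, and let $x$ be the hyperplane class. The class
$$\beta=(dz+d\bar z)\,x+d\bar z\,\sigma+dz\,\bar\sigma\tag{3.1}$$
is integral and has no $(0,3)$-component. It is therefore the Dixmier–Douady class of a gerbe.

**Lemma 3.2.2.** *For this gerbe, $HC^-$ has a direct summand $\mathbb C[[u]]/u^r$.*

**Proof.** We have
$$\beta^{1,2}+u\beta^{2,1}=d\bar z\,(x+u\sigma)+dz\,(\bar\sigma+ux).$$
So the complex of Theorem 3.1.1 is the Koszul complex of the elements $x+u\sigma$ and $\bar\sigma+ux$ on $N[[u]]$, where $N=H^\bullet(E^{2r}\times\mathbb P^{r-1})$. Its top cohomology is the quotient of $N[[u]]$ by these two elements, and it is a direct summand of $HC^-$.

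Apply the Lefschetz decomposition for $\sigma$ to the holomorphic forms on $E^{2r}$, and for $\bar\sigma$ to the antiholomorphic ones. It shows that
$$\mathbb C[x,\sigma,\bar\sigma]/(x^r,\sigma^{r+1},\bar\sigma^{r+1})$$
is a direct summand of the $\mathbb C[x,\sigma,\bar\sigma]$-module $N$. Passing to the quotient imposes $x=-u\sigma$ and $\bar\sigma=u^2\sigma$. This summand therefore contributes
$$\mathbb C[[u]][\sigma]/(u^r\sigma^r,\ \sigma^{r+1})\cong\mathbb C[[u]]^{\oplus r}\oplus\mathbb C[[u]]/u^r .\qquad ∎$$

**3.2.3. End of the proof of Theorem 3.2.1.** On $\Sigma_r$ the Néron–Severi group spans $H^{1,1}$, because $E$ has complex multiplication. Every term of (3.1) is the product of a class of degree one and a class of type $(1,1)$. Hence there is a positive integer $m$ such that
$$m\beta=\sum_j f_j^*\gamma_j\cdot\lambda_j .$$
Here the $f_j:\Sigma_r\to E$ are projections, $\gamma_j\in H^1(E,\mathbb Z)$, and the $\lambda_j$ are very ample classes. Let $\varphi_j:\Sigma_r\to\mathbb P^{n_j-1}$ be an embedding with $\varphi_j^*\xi=\lambda_j$, where $\xi$ is the hyperplane class.

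Embed $E$ as a plane cubic. Let $Y_j$ be the blow-up of $\mathbb P^2\times\mathbb P^{n_j}$ along $E\times\{\mathrm{pt}\}$, with exceptional divisor $D_j$. The normal bundle of the center has a trivial summand of rank $n_j$. So $D_j$ contains $E\times\mathbb P^{n_j-1}$, and $[D_j]$ restricts to $-\xi$ there.

Pull $\gamma_j$ back to $D_j$ and push it forward to a class $\epsilon_j\in H^3(Y_j,\mathbb Z)$. Then $\epsilon_j$ restricts to $-\gamma_j\xi$ on $E\times\mathbb P^{n_j-1}$.

The maps $(f_j,\varphi_j)$ embed $\Sigma_r$ into $Y=\prod Y_j$ with codimension at least two. The class $\beta'=-\sum\epsilon_j$ restricts to $m\beta$ on $\Sigma_r$.

Let $X$ be the blow-up of $Y$ along $\Sigma_r$. It is rational, so $H^3(X,\mathcal O)=0$, and the pullback of $\beta'$ is the class of a gerbe on $X$. By the blow-up formula, a Tate twist of $H^\bullet(\Sigma_r)$ is a direct summand of $H^\bullet(X)$ as a bigraded $H^\bullet(Y)$-module. So the complex of Theorem 3.1.1 for $(\Sigma_r,m\beta)$ is a direct summand of the complex for $(X,\beta')$. The theorem now follows from Lemma 3.2.2. ∎

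### 3.3. Low dimensions

**Theorem 3.3.1.** *a) The spectral sequence degenerates for all gerbes on a compact Kähler manifold of dimension at most two. The same holds on a compact Kähler threefold with $b_1=0$.*

*b) It does not degenerate for some gerbe on an abelian threefold.*

*c) There is a gerbe on a smooth rational projective fourfold with $\dim HH=16$ and $\dim HP=12$.*

**Proof.** a) Let $n=\dim X$. We may assume that $\beta\neq0$ in $H$, and then $\beta^{1,2}\ne0$ because $\beta$ is real. Under the hypotheses, a class of degree three can act non-trivially only from $H^0$ to $H^3$ and from $H^{2n-3}$ to $H^{2n}$. By Poincaré duality, every non-zero class acts with rank one in both places. Corollary 3.1.2 applies.

b) This is Lemma 3.2.2 for $r=1$.

c) Let $E\subset\mathbb P^2$ be any smooth cubic. In $\mathbb P^2\times\mathbb P^1\times\mathbb P^1$ consider the surfaces
$$Z_1=E\times\mathbb P^1\times\{0\},\qquad Z_2=E\times\{0\}\times\mathbb P^1 .$$
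Blow up $Z_1$, and then the strict transform $\widetilde Z_2\cong Z_2$. The resulting fourfold $X$ has Betti numbers $1,0,5,4,8,4,5,0,1$, so $\dim H=28$.

Let $\delta_1,\delta_2$ be the classes of the total transforms of the two exceptional divisors. Let $U\subset X$ be the preimage of a tubular neighborhood of $E$ in $\mathbb P^2$. Classes on $E$ pull back to $U$ by the retraction, and the $\delta_i$ have compact support in $U$. We therefore obtain classes
$$\epsilon_i(\gamma)=\delta_i\gamma\in H^3(X),\qquad \gamma\in H^1(E).$$
By the blow-up formula, $(\epsilon_1,\epsilon_2)$ is an isomorphism $H^1(E)^{\oplus2}\to H^3(X)$ of Hodge type $(1,1)$.

For $y\in H^2(X)$ we have
$$\int_Xy\,\epsilon_i(\gamma)\,\epsilon_j(\gamma')=q_{ij}(y)\int_E\gamma\gamma',\qquad q_{ij}(y)=\int_Uy\,\delta_i\delta_j\,[\mathrm{pt}_E].\tag{3.2}$$

We claim that the linear forms $q_{11},q_{12},q_{22}$ are independent. Suppose $\delta$ is the exceptional class of a blow-up along a center $Z$ of codimension two. For classes $w$ pulled back from the base, of the appropriate degrees, one has $\int\delta w=0$ and $\int\delta^2w=-\int_Zw$.

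Let $\xi_1,\xi_2$ be the point classes of the two copies of $\mathbb P^1$. These rules show that $(q_{11},q_{12},q_{22})$ equals $(-1,0,0)$ at $\xi_1$ and $(0,0,-1)$ at $\xi_2$. Moreover,
$$q_{12}(\delta_2)=-\int_{\widetilde Z_2}\delta_1[\mathrm{pt}_E]=-1,$$
because $Z_1$ cuts out the reduced curve $E\times\{0\}\times\{0\}$ on $Z_2$. This proves the claim.

Now let $\gamma_1,\gamma_2$ be a basis of $H^1(E,\mathbb Z)$, and take a gerbe with
$$\beta=\epsilon_1(\gamma_1)+\epsilon_2(\gamma_2).$$
By (3.2) and Poincaré duality, $y\beta=0$ if and only if
$$q_{1j}(y)\gamma_1+q_{2j}(y)\gamma_2=0\qquad(j=1,2).$$
This holds if and only if all the $q_{ij}(y)$ vanish. So $\beta$ has rank three on $H^2$.

Next write $\gamma_2^{0,1}=\tau\gamma_1^{0,1}$. Then $y\beta^{1,2}=0$ if and only if
$$(q_{11}+\tau q_{12})(y)=(q_{12}+\tau q_{22})(y)=0 .$$
So $\beta^{1,2}$ has rank two on $H^2$.

By duality, the ranks on $H^3$ are also three and two. Both classes have rank one on $H^0$ and on $H^5$, and rank zero in the remaining degrees. Hence $\operatorname{rk}\beta=8$ and $\operatorname{rk}\beta^{1,2}=6$. Corollary 3.1.2 gives the stated dimensions. ∎

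## 4. Deformations of a gerbe on an abelian variety

### 4.1.

A deformation of a gerbe means a deformation as a stack of algebras over a local Artinian $\mathbb C$-algebra, in the sense of [BGNT].

Let $J$ be the bundle of jets of holomorphic functions on $X$, with its canonical flat connection $\nabla_{\rm can}$. Let $C^\bullet(J,J)$ be its normalized multidifferential Hochschild complex, with differential $\delta$ and the Gerstenhaber bracket. Write $A^\bullet(X,\cdot)$ for smooth forms with values in a bundle. We use the following result.

**Theorem 4.1.1** ([BGNT, Theorem 7.2.1]). *Let $R\in A^2(X,J/\mathbb C)$ represent the image of the gerbe in $H^2(X,\mathcal O/\mathbb C)$. Isomorphism classes of deformations of the gerbe correspond, naturally in the Artinian algebra, to gauge equivalence classes of Maurer–Cartan elements of the DGLA*
$$\mathfrak g=A^\bullet\big(X,C^{\bullet+1}(J,J)\big),\qquad D=\nabla_{\rm can}+\delta+[R,\cdot\,].$$

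Let $X=E^4$ with $E=\mathbb C/\mathbb Z[\sqrt{-1}]$. Take a gerbe with the integral Dixmier–Douady class
$$\beta=dz_1\,d\bar z_2\,d\bar z_3+d\bar z_1\,dz_2\,dz_3 .$$

**Theorem 4.1.2.** *This gerbe has a deformation over $\mathbb C[t]/t^2$ that does not extend to $\mathbb C[t]/t^3$.*

**Proof.** Identify the fibers of $J$ with $\mathbb C[[y_1,\dots,y_4]]$, so that
$$\nabla_{\rm can}=d-\sum_a dz_a\,\partial/\partial y_a .$$
Put
$$R_0=y_1\,d\bar z_2d\bar z_3-\tfrac12\,d\bar z_1\,(y_2\,dz_3-y_3\,dz_2).$$
Then $\nabla_{\rm can}R_0=-\beta$. So $R_0$ is closed modulo constants, and its boundary in $H^3(X,\mathbb C)$ is $-\beta$.

The boundary map $H^2(X,\mathcal O/\mathbb C)\to H^3(X,\mathbb C)$ is injective, since $H^2(X,\mathbb C)\to H^2(X,\mathcal O)$ is onto. We may therefore take $R=\kappa R_0$ for a non-zero constant $\kappa$.

Define elements of $\mathfrak g^1$ by
$$\mu=d\bar z_2\,\frac{\partial}{\partial y_2}+d\bar z_4\,\frac{\partial}{\partial y_3},\qquad \phi=\frac\kappa2\,(y_3\,d\bar z_1d\bar z_2-y_2\,d\bar z_1d\bar z_4).$$
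Both are killed by $\delta$. Also $\nabla_{\rm can}\mu=0$ and $[R,\phi]=0$. Finally,
$$[R,\mu]=\frac\kappa2\,(d\bar z_1d\bar z_2\,dz_3-d\bar z_1d\bar z_4\,dz_2)=-\nabla_{\rm can}\phi .$$
So $\lambda=\mu+\phi$ is a cocycle, and it defines a first order deformation. Its obstruction is
$$\tfrac12[\lambda,\lambda]=[\mu,\phi]=\kappa\,d\bar z_1d\bar z_2d\bar z_4 .\tag{4.1}$$
If the deformation extended to second order, (4.1) would be a coboundary.

To see that it is not, define a linear functional $\ell$ on $\mathfrak g^2$. Take the component in $A^3(X,J)$, set $y=0$, and integrate the coefficient of $d\bar z_1d\bar z_2d\bar z_4$ over $X$ against Haar measure. Clearly $\ell$ does not vanish on (4.1).

Now let $\nu\in\mathfrak g^1$ have the components $\nu_1\in A^1(X,C^1(J,J))$ and $\nu_2\in A^2(X,J)$. The component of $D\nu$ in $A^3(X,J)$ is $\nabla_{\rm can}\nu_2+[R,\nu_1]$. At $y=0$, the $(0,3)$-part of the first term is $\bar\partial$-exact. The $(0,3)$-part of the second term is divisible by $d\bar z_2d\bar z_3$, because $R^{0,2}$ is. Hence $\ell(D\nu)=0$, and (4.1) is not a coboundary. ∎

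## 5. Gerbes on rigid analytic spaces

### 5.1.

Let $K$ be a complete discretely valued field of characteristic zero with perfect residue field of characteristic $p$. Gerbes are understood as in 2.1.

**Theorem 5.1.1.** *For every gerbe on a smooth proper rigid space $X$ over $K$, the Hodge-to-de Rham spectral sequence degenerates at $E_1$.*

The proof compares both $HH$ and $HP$ with étale cohomology twisted by the Kummer class of the gerbe.

### 5.2. A numerical invariant

Let $\Lambda$ be a commutative DG algebra with finite-dimensional cohomology over a field $k$ of characteristic zero. For a cocycle $\eta\in\Lambda^3$ put
$$T(\Lambda,\eta)=\dim_{k((v))}H\big(\Lambda((v)),\ d+v\eta\big).$$
This number is unchanged by the following operations:

- a quasi-isomorphism, by the $v$-adic filtration;
- replacing $\eta$ by $\eta+d\theta$, by multiplication with $e^{v\theta}$;
- multiplying $\eta$ by a non-zero scalar, by rescaling $v$;
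- extending $k$, since homological perturbation gives a finite model compatible with field extension.

If $\Lambda$ is bounded, then $T(\Lambda,\eta)=\dim_kH(\Lambda,d+\eta)$. To see this, replace $\Lambda((v))$ by the quasi-isomorphic subcomplex $\Lambda\otimes k((v))$, adjoin $v^{1/2}$, and rescale $\Lambda^n$ by $v^{n/2}$.

Let $A$ and $h$ be as in 2.3, and write $\operatorname{gr}A$ for $(A,\bar\partial)$.

**Lemma 5.2.1.** *One has $\dim HH(\alpha)=T(\operatorname{gr}A,h^{1,2})$ and $\dim HP(\alpha)=T(A,h)$.*

**Proof.** The first equality follows from Proposition 2.3.1, since $A$ is bounded.

For the second, filter by the first index of $A^{\bullet,\bullet}$. Since $H(A,\bar\partial)$ is finite-dimensional, the inclusion $A\otimes K((u))\to A((u))$ is a quasi-isomorphism for $D_u$. Rescaling $A^{i,j}$ by $u^{(i-j)/2}$ turns $d+h$ into $u^{-1/2}D_u$. Hence $\dim HP(\alpha)=\dim H(A,d+h)$. ∎

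### 5.3. The comparison

Derived global sections of a sheaf of filtered commutative DG $\mathbb Q$-algebras again form such an algebra, by the Thom–Sullivan construction. We use this without further notice. In particular, $A$ with its Hodge filtration is a model for $R\Gamma(X,\Omega^\bullet)$.

On the pro-étale site of $X$ consider the filtered de Rham complex $\mathcal B=\mathcal{O}\mathbb B_{\rm dR}\otimes\Omega^\bullet$. Put
$$P=R\Gamma(X_{\bar K},\mathcal B),\qquad \Lambda_{\text{ét}}=R\Gamma(X_{\bar K},\widehat{\mathbb Z}_p)[1/p].$$
The maps of sheaves $\Omega^\bullet\to\mathcal B\leftarrow\widehat{\mathbb Z}_p$ induce maps of filtered algebras
$$A\otimes_KB_{\rm dR}\longrightarrow P\longleftarrow\Lambda_{\text{ét}}\otimes_{\mathbb Q_p}B_{\rm dR},\tag{5.1}$$
where $\Lambda_{\text{ét}}$ has the trivial filtration. Scholze proves that both maps are filtered quasi-isomorphisms and that $\Lambda_{\text{ét}}$ has finite-dimensional cohomology [Sch, Corollary 6.13, Theorems 7.11 and 8.4].

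Put $\widetilde{\mathcal O}^*=\varprojlim_{f\mapsto f^p}\mathcal O^*$. On the pro-étale site there is the Kummer sequence
$$0\to\widehat{\mathbb Z}_p(1)\to\widetilde{\mathcal O}^*\to\mathcal O^*\to0 .$$
Fix a generator $\varepsilon$ of $\mathbb Z_p(1)$ over $\bar K$, and put $t=\log[\varepsilon]$. The boundary of $[c]$ then gives a class $\chi\in H^3(\Lambda_{\text{ét}})$.

**Lemma 5.3.1.** *The images of $h$ and of $t\chi$ in $H^3(F^1P)$ agree up to sign.*

**Proof.** Let $f^\flat=(f,f^{1/p},\dots)$ be a section of $\widetilde{\mathcal O}^*$. The element $f/[f^\flat]$ of $\mathcal O\mathbb B^+_{\rm dR}$ is congruent to $1$ modulo $F^1$. So
$$L(f^\flat)=\log\big(f/[f^\flat]\big)$$
defines a homomorphism $\widetilde{\mathcal O}^*\to F^1\mathcal O\mathbb B^+_{\rm dR}$. It satisfies
$$dL(f^\flat)=d\log f,\qquad L(\varepsilon)=-t .$$

Represent $\mathcal O^*$ by the complex $[\widehat{\mathbb Z}_p(1)\to\widetilde{\mathcal O}^*]$. The two identities say that $L$ is a homotopy between two maps from this complex to $F^1\mathcal B[1]$. The first map is $d\log$. The second is, up to sign, the Kummer boundary followed by $\varepsilon\mapsto t$. Applying both to $[c]$ proves the lemma. ∎

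**5.3.2. End of the proof of Theorem 5.1.1.** Forget the filtrations in (5.1) and work over the field $B_{\rm dR}$. By Lemma 5.3.1 and 5.2,
$$T(A,h)=T(\Lambda_{\text{ét}},\chi).$$

Next take associated graded algebras in (5.1). We have $\operatorname{gr}B_{\rm dR}=\mathbb C_K[t^{\pm1}]$, where $\mathbb C_K$ is the completion of $\bar K$. So we obtain quasi-isomorphisms
$$\operatorname{gr}A\otimes_K\mathbb C_K[t^{\pm1}]\longrightarrow\operatorname{gr}P\longleftarrow\Lambda_{\text{ét}}\otimes_{\mathbb Q_p}\mathbb C_K[t^{\pm1}].$$
Lemma 5.3.1 is an equality in $H^3(F^1P)$. Hence the classes $h^{1,2}$ and $\pm t\chi$ also agree in $H^3(\operatorname{gr}^1P)$. Extending scalars to the field $\mathbb C_K(t)$ gives
$$T(\operatorname{gr}A,h^{1,2})=T(\Lambda_{\text{ét}},\chi).$$

By Lemma 5.2.1, $\dim HH(\alpha)=\dim HP(\alpha)$. This proves the theorem. ∎

**Remark 5.3.3.** Theorem 5.1.1 does apply to gerbes of infinite order. Let $E$ be a Tate curve. The cup product of a generator of $H^1(E,\mathbb Z)$ with the class of $\mathcal O(1)$ is such a gerbe on $E\times\mathbb P^1$. Here $H^1(E,\mathbb Z)$ has rank one. The counterexample in Theorem 3.3.1 c) uses two independent integral classes on a complex elliptic curve.
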